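\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\bind}{\mathbin{\gg\!\!=}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ret}{\mathsf{return}\;}
\newcommand{\tto}{\;\mathsf{to}\;}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\num}{\mathsf{num}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\raisee}{\mathsf{raise}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ole}{\preccurlyeq}
\newcommand{\tle}{\le^{\mathrm t}}
\newcommand{\teq}{\equiv^{\mathrm t}}

\begin{document}

\title{Effectful Applicative Bisimilarity:\\
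Moments, Simple Algebras, and Full Abstraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when applicative bisimilarity is fully abstract in the
call-by-value $\lambda$-calculus with algebraic effects. We first show that
soundness needs no relator. We then prove that, for any finite signature,
bisimilarity coincides with contextual equivalence if and only if a first-order
moment problem for the monad is determinate on computable data. The same holds
for similarity. For probabilistic choice combined with a finite-dimensional
classical or quantum state, and with any number of logs, we solve the moment
problem: full abstraction holds exactly when the algebra generated by the state
operations is simple.
\end{abstract}

\section{Introduction}

Contextual equivalence is the standard notion of equality between higher-order
programs, but its quantification over contexts makes it difficult to establish.
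Abramsky's applicative bisimilarity~\cite{Abr} replaces contexts by a coinductive
game in which a function can only be applied to an argument. Two questions arise
for each language. Is bisimilarity \emph{sound}, that is, contained in contextual
equivalence? And is it \emph{fully abstract}, that is, equal to it?

Dal Lago, Gavazzo and Levy~\cite{DGL} answered the first question uniformly for
call-by-value calculi with algebraic effects: similarity and bisimilarity are
sound whenever the monad carries a suitable relator. Their theorem has since been
recast in terms of modalities~\cite{SV} and of fibrations~\cite{Urb}. The second
question has been studied one effect at a time. Full abstraction holds for
probabilistic choice~\cite{CD,BCDG} and fails for nondeterminism~\cite{Ong,Las}.
A generic positive result is known for a calculus in continuation-passing
style~\cite{MS}, but it does not carry over to direct style, as nondeterminism
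shows.

Which effects, then, admit a fully abstract applicative bisimilarity? Which tests
characterise it? Both problems are left open in the conclusion of~\cite{DGL}, and
they are the subject of this paper.

We start by removing the relator from the soundness theorem: bisimilarity is
sound for every continuous monad with strict bind and algebraic operations
(Theorem~\ref{thm:sound}). We then attach to a monad a \emph{moment problem},
whose statement involves no $\lambda$-terms. For every finite signature,
bisimilarity is fully abstract if and only if this problem is determinate on
computable data, and this happens if and only if a simple language of tests
characterises bisimilarity. An ordered version of the problem does the same for
similarity (Theorem~\ref{thm:main}). Finally, we solve the problem for linear
effects. In the presence of probabilistic choice, full abstraction holds exactly
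when the matrix algebra generated by the state operations is simple
(Theorem~\ref{thm:linear}). This gives full abstraction for probabilistic choice
combined with global store or a quantum register, together with input, output and
cost. It also shows that full abstraction is lost when a read-only or write-once
bit is added to the probabilistic calculus.

\section{On Copying and Moments}\label{sec:informal}

Write $\oplus$ for fair probabilistic choice and $\Omega$ for a divergent term.
For a term $P$, consider
\[
M_P=\ret(\lambda\_.P)\oplus\ret(\lambda\_.\Omega),\qquad
N_P=\ret(\lambda\_.(P\oplus\Omega)).
\]
The first program tosses its coin once, and the second tosses it at every call.
Bisimilarity sees the difference as soon as $P$ is distinguishable from $\Omega$.
Can a context see it?

If $P$ returns a value, it can. A context that calls the resulting function twice
converges with probability $\frac12$ on $M_P$ and $\frac14$ on $N_P$. In general,
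a program that produces a thunk yields a distribution on the possible convergence
probabilities $a\in[0,1]$ of that thunk. Calling the thunk $n$ times measures the
$n$-th moment of this distribution, and a distribution on $[0,1]$ is determined
by its moments.

Now let $P$ raise an exception that cannot be caught. The thunks never return, so
a context calls them at most once and only learns the first moment. Indeed $M_P$
and $N_P$ are contextually equivalent. Thus full abstraction is not preserved by
combining effects, and it fails for probabilistic choice with exceptions, the
running example of~\cite{DGL} (Proposition~\ref{prop:fail}). We shall see that
every failure of full abstraction over a finite signature can be exhibited in
this way, provided that one thunk is replaced by a stream of thunks.

\section{Monads and Calculi: Some Preliminaries}

\subsection{Monads, Observation Orders, and Relators}

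Throughout, $T$ is a monad on sets with unit $\eta$ and bind operator $\bind$.
Each $TX$ is an $\omega$-complete partial order $\sqsubseteq$ with a least element
$\bot$. Bind is continuous in both arguments and strict, meaning that
$\bot\bind f=\bot$. We fix a signature $\Sigma$ of operations of finite arity.
They are \emph{algebraic}: each $n$-ary $\sigma$ has a generic effect
$g_\sigma\in Tn$ with $\sigma(u_1,\dots,u_n)=g_\sigma\bind(i\mapsto u_i)$.
Consequently $\sigma(\vec u)\bind f=\sigma(u_1\bind f,\dots,u_n\bind f)$.

We write $\one=\{*\}$ and $!:X\to\one$. The set $T\one$ is a monoid, with product
$a\cdot b=a\bind(\_\mapsto b)$ and unit $1=\eta(*)$.

\begin{definition}
An \emph{observation order} is a family of preorders $\ole$ on the sets $TX$ such
that:
\begin{itemize}
\item[(O1)] if $u\ole v$ and $f(x)\ole g(x)$ for all $x$, then
  $u\bind f\ole v\bind g$;
\item[(O2)] $\bot\ole v$ for all $v$; and if $(u_n)$ is a $\sqsubseteq$-chain with
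  $u_n\ole v$ for all $n$, then $\bigsqcup_n u_n\ole v$.
\end{itemize}
We write $u\approx v$ when $u\ole v$ and $v\ole u$.
\end{definition}

By (O1), the maps $Tf$ and the operations $\sigma$ are monotone for $\ole$. The
order $\sqsubseteq$ is always an observation order. From now on an observation
order is fixed.

By a \emph{relator} we mean an inductive relator for the monad $T$ in the sense
of~\cite{DGL}. This is a monotone assignment of relations
$\Gamma R\subseteq TX\times TY$ to relations $R\subseteq X\times Y$ such that
$\Gamma(=)$ is reflexive, $\Gamma S\circ\Gamma R\subseteq\Gamma(S\circ R)$, and
\begin{equation}\label{eq:stable}
\Gamma((f\times g)^{-1}R)=(Tf\times Tg)^{-1}\Gamma R .
\end{equation}
Moreover, $x\,R\,y$ implies $\eta(x)\;\Gamma R\;\eta(y)$. If $u\;\Gamma R\;v$, and
$f(x)\;\Gamma S\;g(y)$ whenever $x\,R\,y$, then
$(u\bind f)\;\Gamma S\;(v\bind g)$. Finally, each $\Gamma R$ satisfies (O2). It
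follows that $\Gamma(=)$ is an observation order. Whenever a relator is mentioned,
we take $\ole$ to be $\Gamma(=)$.

\subsection{The Calculus and Its Equivalences}

We use the calculus of~\cite{DGL}. Its terms and values are
\[
M,N::=\ret V\mid VW\mid M\tto x.N\mid\sigma(M,\dots,M),\qquad
V,W::=x\mid\lambda x.M .
\]
A closed term has approximants $M^{(n)}\in T\mathcal V$, where $\mathcal V$ is the
set of closed values. They are defined by $M^{(0)}=\bot$ and
\begin{align*}
(\ret V)^{(n+1)}&=\eta(V), &
(M\tto x.N)^{(n+1)}&=M^{(n)}\bind(V\mapsto N[V/x]^{(n)}),\\
((\lambda x.M)V)^{(n+1)}&=M[V/x]^{(n)}, &
\sigma(M_1,\dots,M_k)^{(n+1)}&=\sigma(M_1^{(n)},\dots,M_k^{(n)}).
\end{align*}
The approximants form a chain, and its supremum $\sem M$ satisfies the same four
equations without indices. By induction on $n$, using (O1) and (O2), we also have
$M^{(n)}\ole\sem M$.

We put $I=\lambda x.\ret x$ and $\Omega=(\lambda x.xx)(\lambda x.xx)$. We write
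$M;N$ for $M\tto\_.N$, and $VW_1\cdots W_n$ for $VW_1\tto f.\,fW_2\cdots W_n$. The
\emph{observation} of a closed term is $\obs(M)=T!(\sem M)\in T\one$. A closed
value $K$ determines the function
\[
\widehat K:\mathcal V\to T\one,\qquad \widehat K(V)=\obs(KV).
\]
Note that $\sem M\bind\widehat I=\obs(M)$.

A relation on open terms and values is \emph{compatible} if it is closed under all
the constructors of the language, variables included. It is \emph{preadequate} if
$\obs(M)\ole\obs(N)$ for all related closed terms. The \emph{contextual preorder}
$\le$ is the largest compatible and preadequate relation, and \emph{contextual
equivalence} $\equiv$ is its symmetric part. Relations on closed terms and values
are extended to open ones by quantifying over closing substitutions.

\begin{definition}
An \emph{applicative bisimulation} is an equivalence $R$ on closed terms, together
with an equivalence $R$ on closed values with quotient map $q$, such that
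\[
M\,R\,N\implies Tq\sem M\approx Tq\sem N,\qquad
V\,R\,W\implies VU\;R\;WU\text{ for all }U\in\mathcal V .
\]
An \emph{applicative $\Gamma$-simulation} is a pair of arbitrary relations that
satisfies the second condition, and such that $M\,R\,N$ implies
$\sem M\;\Gamma R\;\sem N$. The largest bisimulation is \emph{bisimilarity}
$\sim$, and the largest $\Gamma$-simulation is \emph{similarity} $\precsim$.
\end{definition}

Both exist by the Knaster--Tarski theorem. When $\ole$ comes from a relator,
equation~\eqref{eq:stable} shows that $\le$ and $\sim$ are the
$\Gamma$-contextual preorder and the $\Gamma$-bisimilarity of~\cite{DGL}. We shall
use one result from that paper.

\begin{theorem}[\cite{DGL}]\label{thm:DGL}
For every relator, $\precsim$ is a precongruence and is contained in $\le$.
\end{theorem}

\section{Soundness Without Relators}

In this section we prove that $\sim$ is contained in $\equiv$ for every
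observation order. In place of Howe's method we use a context lemma and a family
of syntactic projections.

\subsection{A Context Lemma}

For closed terms and values, define
\[
M\trianglelefteq N\iff\forall K.\ \sem M\bind\widehat K\ole\sem N\bind\widehat K,
\qquad
V\trianglelefteq W\iff\forall K.\ \widehat K(V)\ole\widehat K(W).
\]

\begin{lemma}[Extensionality]\label{lem:ext}
If $VU\trianglelefteq WU$ for all $U\in\mathcal V$, then $V\trianglelefteq W$.
\end{lemma}

\begin{proof}
Let $V=\lambda y.B$. Let $Y$ be the set of values whose only possible free
variable is $x$, and write $(-)_V$ and $(-)_W$ for the substitutions of $V$ and
$W$ for $x$. We claim that for every $n$, and every term $P$ with at most $x$
free, there is $w\in TY$ such that
\[
T(-)_V(w)=(P_V)^{(n)}\quad\text{and}\quad
w\bind(R\mapsto\widehat K(R_W))\ole\sem{P_W}\bind\widehat K\ \text{ for all }K .
\]
For $n=0$ take $w=\bot$. At $n+1$ we distinguish cases on $P$.
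\begin{itemize}
\item For $\ret R$, take $\eta(R)$. For $\sigma(P_1,\dots,P_k)$, take
  $\sigma(w_1,\dots,w_k)$, where $w_i$ is the witness for $P_i$ at $n$. For
  $(\lambda y.Q)R$, take the witness for $Q[R/y]$ at $n$.
\item For $xR$, take the witness for $B[R/y]$ at $n$. The equation is immediate.
  The inequality follows from $\sem{B[R_W/y]}=\sem{VR_W}$ and
  $VR_W\trianglelefteq WR_W$.
\item For $Q\tto y.Q'$, take $w\bind(R\mapsto w_R)$, where $w$ and $w_R$ are the
  witnesses for $Q$ and $Q'[R/y]$ at $n$. The equation follows from the monad
  laws. Given $K$, put $K'=\lambda y.(Q'_W\tto z.Kz)$. The inequality for $w_R$
  has right-hand side $\widehat{K'}(R_W)$. Hence, by (O1), the required left-hand
  side is below
  \[
  w\bind(R\mapsto\widehat{K'}(R_W))\ole\sem{Q_W}\bind\widehat{K'}
  =\sem{P_W}\bind\widehat K .
  \]
\end{itemize}
Apply the claim to $P=K_0x$ and $K=I$. It gives
$T!((K_0V)^{(n)})\ole\widehat{K_0}(W)$ for every $n$, and we conclude by (O2).
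\end{proof}

\begin{lemma}[Context Lemma]\label{lem:ctx}
The contextual preorder is the open extension of $\trianglelefteq$.
\end{lemma}

\begin{proof}
The open extension is preadequate, as one sees by taking $K=I$. Compatibility can
be checked on closed instances. It is immediate for variables and for
$\mathsf{return}$, and for abstraction it is Lemma~\ref{lem:ext}. For operations
it follows from algebraicity and (O1). For application, change the function using
the context $\lambda f.(fU\tto z.Kz)$, and then the argument using
$\lambda u.(Wu\tto z.Kz)$. For sequencing, change the first term using the context
$\lambda y.(N\tto z.Kz)$, and then the second using (O1).

Conversely, let $R$ be compatible, hence reflexive, and preadequate. Given two
$R$-related terms, abstract their free variables, apply the results to closed
values, and pass the outcome to $K$. The resulting closed terms are $R$-related,
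and preadequacy gives the inequality that defines $\trianglelefteq$. For values,
first apply $\mathsf{return}$.
\end{proof}

From now on we write $\le$ for $\trianglelefteq$.

\subsection{Projections}

For a possibly open value $V$, define the values
\[
\pi_0(V)=\lambda x.\Omega,\qquad
\pi_{k+1}(V)=\lambda x.(Vx\tto y.\ret\pi_k(y)).
\]
For closed $V$ and $U$ we have
\begin{equation}\label{eq:pi}
\sem{\pi_{k+1}(V)\,U}=T\pi_k\sem{VU}.
\end{equation}

\begin{lemma}\label{lem:proj}
For closed $V$ and $K$ we have $\pi_k(V)\le V$ for all $k$, and
$T!((KV)^{(n)})\ole\widehat K(\pi_{2^n-1}(V))$ for all $n$.
\end{lemma}

\begin{proof}
The first assertion follows by induction on $k$ from Lemma~\ref{lem:ext},
equation~\eqref{eq:pi}, (O1) and (O2).

For the second, let $\lhd_k$ be the least compatible relation such that
$V\lhd_kW$ implies $V\lhd_k\pi_j(W)$ for all $j\ge k$. These relations decrease as
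$k$ grows. By induction on derivations, each is closed under substitution of
related values. Let $Z_k$ be the set of pairs of closed values in $\lhd_k$, with
projections $\mathsf{fst}$ and $\mathsf{snd}$. We claim that if $M$ and $N$ are
closed and $M\lhd_{k+2^n-1}N$, then there is $w\in TZ_k$ with
\[
T\mathsf{fst}(w)=M^{(n)},\qquad T\mathsf{snd}(w)\ole\sem N .
\]
We argue by induction on $n$, for all $k$ at once. For $n=0$ take $w=\bot$. At
$n+1$, the terms $M$ and $N$ have the same outermost constructor.
\begin{itemize}
\item For $\ret V$ and $\ret W$ take $\eta(V,W)$. For an operation, apply it to
  the witnesses for its arguments.
\item For $Q\tto x.P$ and $Q'\tto x.P'$, put $k'=k+2^n-1$. Since
  $Q\lhd_{k'+2^n-1}Q'$, we obtain a witness $w\in TZ_{k'}$. For $(V,W)\in Z_{k'}$
  we have $P[V/x]\lhd_{k'}P'[W/x]$, which gives a witness $w_{V,W}\in TZ_k$. Take
  $w\bind((V,W)\mapsto w_{V,W})$.
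\item For an application, $M=(\lambda x.P)U$ and
  $N=\pi_{j_1}(\cdots\pi_{j_r}(\lambda x.P')\cdots)\,U'$, where $r\ge0$, every
  $j_i\ge k+1$, and $P[U/x]\lhd_{k+2^n-1}P'[U'/x]$. Let $w\in TZ_k$ be the witness
  for this last pair, and put $\varpi=\pi_{j_1-1}\circ\dots\circ\pi_{j_r-1}$.
  By~\eqref{eq:pi}, $\sem N=T\varpi\sem{P'[U'/x]}$. The map
  $(V,W)\mapsto(V,\varpi(W))$ sends $Z_k$ to itself, and the image of $w$ under it
  is the required witness.
\end{itemize}
Apply the claim with $k=0$ to $KV\lhd_{2^n-1}K\,\pi_{2^n-1}(V)$, and then apply
$T!$.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
For every observation order, bisimilarity is contained in contextual equivalence.
\end{theorem}

\begin{proof}
Let $q$ be the quotient map of $\sim$ on values, and let $s$ be a section of $q$.
If $f:\mathcal V\to T\one$ sends bisimilar values to $\approx$-related elements
and $M\sim N$, then (O1) gives
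\begin{equation}\label{eq:section}
\sem M\bind f\;\approx\;Tq\sem M\bind(f\circ s)\;\approx\;
Tq\sem N\bind(f\circ s)\;\approx\;\sem N\bind f .
\end{equation}
We show by induction on $k$ that $V\sim W$ implies $\pi_k(V)\equiv\pi_k(W)$. This
is trivial for $k=0$. If it holds for $k$, then~\eqref{eq:section} applies to
$f=\widehat K\circ\pi_k$ and to the terms $VU\sim WU$. By~\eqref{eq:pi} this means
that $\pi_{k+1}(V)U\equiv\pi_{k+1}(W)U$, and Lemma~\ref{lem:ext} completes the
step.

Now let $V\sim W$ and $k=2^n-1$. By Lemma~\ref{lem:proj},
\[
T!((KV)^{(n)})\ole\widehat K(\pi_k(V))\ole\widehat K(\pi_k(W))\ole\widehat K(W).
\]
By (O2) and symmetry, $V\equiv W$. For terms, apply~\eqref{eq:section} to
$f=\widehat K$.
\end{proof}

\begin{remark}
Not every observation order comes from a relator. Let $D$ be the product of the
flat booleans with the chain $0\sqsubseteq1$. Let $TX$ be the set of continuous
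maps $D^X\to D$, with the structure of a continuation monad. Define $s(a,b,c)$ to
be $c$, except that its second component is raised to $1$ when the first
components of $a$ and $b$ are true and false, respectively. This is monotone, and
$s(a,a,c)=c$. Let $w=s(\eta0,\eta1,\eta2)\in T3$, and let $h:3\to3$ send $0,1,2$
to $0,0,2$. Then $Th(w)=\eta2$, so any relator satisfies
$w\;\Gamma(\mathrm{graph}\,h)\;\eta2$ and $\eta2\;\Gamma\{(2,2)\}\;\eta2$.
Composing gives $w\;\Gamma(=)\;\eta2$, whereas $w\not\sqsubseteq\eta2$. Hence
$\sqsubseteq$ is not of the form $\Gamma(=)$. Obstructions of this kind are
studied in~\cite{GHNSW}.
\end{remark}

\section{Moments and Full Abstraction}

\subsection{The Moment Problem of a Monad}

The finite \emph{trees} over a set $Y$, with unknowns indexed by a set $J$, are
given by
\[
t::=\bot\mid y\mid\sigma(t,\dots,t)\mid z_j(t)\qquad(y\in Y,\ j\in J).
\]
For $b\in(T\one)^J$, the value $t[b]\in TY$ is obtained by reading $y$ as
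$\eta(y)$ and $z_j(t)$ as $b_j\bind(\_\mapsto t[b])$. By strictness and
algebraicity, grafting a tree $t_y$ at each leaf $y$ of $t$ gives a tree with
value $t[b]\bind(y\mapsto t_y[b])$. A \emph{polynomial} is a tree over $\one$.

An element of $TY$ is \emph{generated} if it is the supremum of a chain of values
of trees without unknowns. Each $M^{(n)}$ is the value of such a tree, so $\sem M$
and $\obs(M)$ are generated.

\begin{definition}
A \emph{moment problem} consists of generated elements $u,v\in TX$ and of
generated elements $a_j(x)\in T\one$, for $x\in X$ and $j\in J$. The
\emph{moment} of $u$ at a polynomial $p$ is
\[
\langle u,p\rangle=u\bind(x\mapsto p[a(x)])\in T\one .
\]
Put $x\ole_ay$ if $a_j(x)\ole a_j(y)$ for all $j$, and let $q_a$ be the quotient of
$X$ by the symmetric part of $\ole_a$. The problem is \emph{determinate} if
\[
\big(\forall p.\ \langle u,p\rangle\approx\langle v,p\rangle\big)\implies
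Tq_a(u)\approx Tq_a(v).
\]
It is \emph{$\Gamma$-determinate} if
\[
\big(\forall p.\ \langle u,p\rangle\ole\langle v,p\rangle\big)\implies
u\;\Gamma(\ole_a)\;v .
\]
\end{definition}

For subdistributions and one unknown, this is Hausdorff's moment problem for
discrete measures on $[0,1]$.

Programs only give rise to computable problems, in the following sense. A
\emph{system} has one equation for each unknown $y_n\in T\N$, $n\in\N$, and each
equation has one of the forms
\[
y_n=\eta(k),\qquad y_n=y_m,\qquad y_n=\sigma(y_{m_1},\dots,y_{m_r}),\qquad
y_n=y_m\bind(k\mapsto y_{h(n,k)}).
\]
We also write $y_n$ for its least solution, which is the supremum of the Kleene
iterates and is therefore generated. The system is \emph{effective} if it uses
finitely many symbols of $\Sigma$, the function $h$ is total computable, and the
$n$-th equation is computable from $n$.

\begin{definition}
A moment problem is \emph{effective} if $X=J=\N$ and there are an effective system
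and a total computable function $g$ such that $u$ and $v$ are among the $y_n$ and
$a_j(i)=T!(y_{g(i,j)})$. We call $T$ \emph{determinate} if all its moment problems
are determinate, and \emph{effectively determinate} if all the effective ones are.
We use the same terminology for $\Gamma$-determinacy.
\end{definition}

If $X$ and $J$ are finite and all the data are values of trees, we regard the
problem as effective by setting the missing $a_j(i)$ to $\bot$. This does not
affect its determinacy.

\subsection{From Determinacy to Tests}

\emph{Tests} are given by the grammar
\[
\tau::=\bot\mid1\mid\sigma(\tau,\dots,\tau)\mid\tau\cdot\tau\mid U.\tau
\qquad(U\in\mathcal V).
\]
A test denotes a function $\mathcal V\to T\one$. The first four constructs are
interpreted pointwise, and $(U.\tau)(V)=\sem{VU}\bind\tau$. Put $V\tle W$ if
$\tau(V)\ole\tau(W)$ for all $\tau$, and $M\tle N$ if
$\sem M\bind\tau\ole\sem N\bind\tau$ for all $\tau$. Let $\teq$ be the symmetric
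part of $\tle$.

Every test equals $\widehat{K_\tau}$ for a closed value $K_\tau$. For the five
constructs, in order, take
\[
\lambda x.\Omega,\quad I,\quad
\lambda x.\sigma(K_{\tau_1}x,\dots,K_{\tau_n}x),\quad
\lambda x.(K_\tau x;K_{\tau'}x),\quad
\lambda x.(xU\tto y.K_\tau y).
\]
Hence $\le$ is contained in $\tle$.

\begin{lemma}\label{lem:tests}
If $T$ is determinate, then $\teq$ is an applicative bisimulation. If $T$ is
$\Gamma$-determinate, then $\tle$ is an applicative $\Gamma$-simulation. When
$\Sigma$ is finite, the effective versions of the hypotheses suffice.
\end{lemma}

\begin{proof}
The tests $U.\tau$ show that $V\tle W$ implies $VU\tle WU$. Given closed terms $M$
and $N$, consider the problem with $X=\mathcal V$, $u=\sem M$ and $v=\sem N$, in
which $J$ is the set of tests and $a_\tau(V)=\tau(V)$. Here $\ole_a$ is $\tle$ on
values. For every polynomial $p$, the function $V\mapsto p[a(V)]$ is a test:
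replace $*$ by $1$ and $z_\tau(t)$ by $\tau\cdot t$. So $M\tle N$ implies
$\langle u,p\rangle\ole\langle v,p\rangle$ for all $p$. The conclusion of
determinacy, or of $\Gamma$-determinacy, is then exactly the remaining clause in
the definition of bisimulation, or of simulation.

If $\Sigma$ is finite, enumerate closed terms, closed values and tests by
computable bijections. The four equations of the operational semantics form an
effective system with one unknown for each closed term. Its Kleene iterates are
the $M^{(n)}$, so its least solution is $\sem\cdot$. Since
$a_\tau(V)=T!\sem{K_\tau V}$ and $K_\tau$ is computable from $\tau$, the problem is
effective.
\end{proof}

\subsection{From Moment Problems to Programs}

For the converse we turn an effective problem into two programs. The point is to
do so in such a way that contexts learn nothing beyond the moments.

We use Scott numerals: $\bar0=\lambda z.\ret\lambda s.\ret z$ and
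$\overline{n+1}=S\bar n$, where $SV$ abbreviates the value
$\lambda z.\ret\lambda s.sV$. Put $\num(n)=\bar n$. Every total computable function
is computed on these numerals by a closed value without operations (see,
e.g.,~\cite{FS}).

\begin{lemma}\label{lem:run}
For every effective system there is a closed value $\Run$ such that
$\sem{\Run\,\bar n}=T\num(y_n)$ for all $n$.
\end{lemma}

\begin{proof}
Define $\Run$ recursively, by self-application. On $\bar n$, it computes the
$n$-th equation without effects and executes its right-hand side, reading $y_m$ as
$\Run\,\bar m$ and $\bind$ as sequencing. Since only finitely many operations
occur, this is a finite term.

By the semantic equations and induction on $l$, the image under $T\num$ of the
$l$-th Kleene iterate of $y_n$ is $\sqsubseteq\sem{\Run\,\bar n}$. Conversely,
$(\Run\,\bar n)^{(l)}\sqsubseteq T\num(y_n)$ for all $n$, by induction on $l$.
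Indeed, an approximant of an effect-free terminating computation is either $\bot$
or $\eta$ of its result, and the recursive calls are evaluated at indices smaller
than $l$. Taking suprema gives the two inequalities.
\end{proof}

Fix an effective problem $(u,v,a)$. By Lemma~\ref{lem:run} there is a closed value
$A$ with $\obs(A\,\bar i\,\bar j)=a_j(i)$. Define
\begin{align*}
\Gen&=\lambda g.\ret\lambda i.\ret\lambda j.\ret\lambda k.
  \big(g\,g\,i\,(Sj)\tto c.\;k\,(\lambda\_.(A\,i\,j;\ret I))\,c\big),\\
D_{ij}&=\lambda\_.(A\,\bar i\,\bar j;\ret I),\\
C_{ij}&=\lambda k.\big(\Gen\,\Gen\,\bar i\,\overline{j+1}\tto c.\;k\,D_{ij}\,c\big).
\end{align*}
Then $\sem{\Gen\,\Gen\,\bar i\,\bar j}=\eta(C_{ij})$. Thus $C_{ij}$ is a stream
with head $D_{ij}$ and tail $C_{i,j+1}$, and calling $D_{ij}$ performs $a_j(i)$.
Write $C(i)=C_{i0}$. Put $K_0=\lambda c.\,c\,(\lambda d.\ret\lambda\_.dI)$ and
$K_{j+1}=\lambda c.\,c\,(\lambda\_.\ret K_j)$. By induction on $j$ we have
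$\widehat{K_j}(C_{il})=a_{l+j}(i)$, and therefore
\begin{equation}\label{eq:select}
C(i)\le C(i')\implies i\ole_ai'.
\end{equation}

\begin{lemma}[Key Lemma]\label{lem:key}
For every closed value $K$ and every $n$ there is a polynomial $p$ such that
\[
T!\big((K\,C(i))^{(n)}\big)\;\ole\;p[a(i)]\;\ole\;\widehat K(C(i))
\qquad\text{for all }i .
\]
\end{lemma}

\begin{proof}
Take distinct variables $c_j$ and $d_j$ for $j\in\N$. Let $\theta_i$ substitute
$C_{ij}$ for $c_j$ and $D_{ij}$ for $d_j$. Let $Y$ be the set of values with free
variables among these. We prove that for every $n$, and every term $P$ with free
variables among these, there is a tree $t$ over $Y$ such that
\[
(\theta_iP)^{(n)}\;\ole\;T\theta_i(t[a(i)])\;\ole\;\sem{\theta_iP}
\qquad\text{for all }i .
\]
The lemma follows by taking $P=Kc_0$ and replacing the leaves of $t$ by $*$. We
use strong induction on $n$. For $n=0$ take $t=\bot$. At $n+1$ we distinguish
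cases on $P$.
\begin{itemize}
\item For $\ret R$, take the leaf $R$. For an operation, apply it to the trees for
  its arguments at $n$. For $(\lambda y.Q)R$, take the tree for $Q[R/y]$ at $n$.
\item For $Q\tto y.Q'$, let $t$ and $t_R$ be the trees for $Q$ and $Q'[R/y]$ at
  $n$, and graft $t_R$ at each leaf $R$ of $t$. By (O1), the image under
  $T\theta_i$ of the value of the new tree lies between
  \[
  t[a(i)]\bind\big(R\mapsto(\theta_i(Q'[R/y]))^{(n)}\big)
  \quad\text{and}\quad
  t[a(i)]\bind\big(R\mapsto\sem{\theta_i(Q'[R/y])}\big).
  \]
  Both continuations depend on $R$ only through $\theta_iR$. The hypothesis on $t$
  and (O1) therefore give the two bounds.
\item For $d_jR$, take $t=z_j(I)$. Then $T\theta_i(t[a(i)])=\sem{\theta_iP}$, and
  every approximant is $\ole$ this element.
\item For $c_jR$, put $P'=R\,d_j\,c_{j+1}$, so that
  $\sem{\theta_iP}=\sem{\theta_iP'}$. If $n=0$, then $(\theta_iP)^{(n+1)}=\bot$
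  and we take $t=\bot$. Otherwise, since
  $(\Gen\,\Gen\,\bar i\,\overline{j+1})^{(n-1)}\ole\eta(C_{i,j+1})$, we have
  $(\theta_iP)^{(n+1)}\ole(\theta_iP')^{(n-1)}$. Take the tree for $P'$ at $n-1$.
\end{itemize}
In no case does the choice of tree depend on $i$.
\end{proof}

\begin{theorem}[Full Abstraction]\label{thm:main}
Let $T$ and $\Sigma$ be as above, with any observation order.
\begin{enumerate}
\item If $T$ is determinate, then $\sim$, $\equiv$ and $\teq$ coincide.
\item If $\sim$ and $\equiv$ coincide, then $T$ is effectively determinate.
\item If $\Sigma$ is finite, the following are equivalent:
  (a) $\sim$ coincides with $\equiv$; (b) $\sim$ coincides with $\teq$;
  (c) $T$ is effectively determinate.
\end{enumerate}
For every relator $\Gamma$, the same three statements hold with $\precsim$, $\le$,
$\tle$ and $\Gamma$-determinacy in place of $\sim$, $\equiv$, $\teq$ and
determinacy.
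\end{theorem}

\begin{proof}
By Theorems~\ref{thm:sound} and~\ref{thm:DGL} we have
${\sim}\subseteq{\equiv}\subseteq{\teq}$ and
${\precsim}\subseteq{\le}\subseteq{\tle}$. Together with Lemma~\ref{lem:tests},
this gives point~1 and the implications (c)$\Rightarrow$(b)$\Rightarrow$(a). It
remains to prove point~2.

Let $(u,v,a)$ be effective, with $u=y_m$ and $v=y_{m'}$. Put
\[
M=\Run\,\bar m\tto i.\,\Gen\,\Gen\,i\,\bar0,\qquad
N=\Run\,\overline{m'}\tto i.\,\Gen\,\Gen\,i\,\bar0 .
\]
Then $\sem M=TC(u)$ and $\sem N=TC(v)$. Suppose that
$\langle u,p\rangle\ole\langle v,p\rangle$ for all $p$. For any $K$ and $n$, the
polynomial given by the Key Lemma satisfies
\[
u\bind\big(i\mapsto T!((K\,C(i))^{(n)})\big)\;\ole\;\langle u,p\rangle\;\ole\;
\langle v,p\rangle\;\ole\;\sem N\bind\widehat K .
\]
The left-hand sides form a chain with supremum $\sem M\bind\widehat K$. By (O2)
and the Context Lemma, $M\le N$.

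If $\le$ coincides with $\precsim$, we obtain $TC(u)\;\Gamma(\precsim)\;TC(v)$.
By~\eqref{eq:stable}, \eqref{eq:select} and monotonicity of $\Gamma$, it follows
that $u\;\Gamma(\ole_a)\;v$.

Suppose instead that $\equiv$ coincides with $\sim$, and that the moments of $u$
and $v$ are $\approx$-related. Then $M\equiv N$, so $M\sim N$. Hence
$T(q\circ C)(u)\approx T(q\circ C)(v)$, where $q$ is the quotient map of $\sim$.
By~\eqref{eq:select}, $q_a$ factors through $q\circ C$. Therefore
$Tq_a(u)\approx Tq_a(v)$.
\end{proof}

\subsection{First Applications}

Let $S$ be a finite nonempty set and $\Sigma'$ any signature. Let $TX$ be the set
of maps from $S$ to possibly infinite $\Sigma'$-trees with leaves in
$(X\times S)+\{\bot\}$, ordered by pruning. Put $u\;\Gamma R\;v$ if each $u(s)$ is
obtained from $v(s)$ by pruning and by replacing every remaining leaf $(y,s')$
with a leaf $(x,s')$ such that $x\,R\,y$. This is a relator. Let $\Sigma$ contain
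$\Sigma'$ and the operations $\mathsf{write}_r$ for $r\in S$, and possibly others
such as $\mathsf{read}$. This setting covers the combinations of divergence,
exceptions, input, output and global store.

\begin{proposition}
For these deterministic effects, both similarity and bisimilarity are fully
abstract.
\end{proposition}

\begin{proof}
Suppose that $\langle u,p\rangle\sqsubseteq\langle v,p\rangle$ for all $p$. The
polynomial $*$ shows that each operation node of $u(s)$ occurs at the same
position in $v(s)$, and that each leaf $(x,s')$ faces a leaf $(y,s')$. The
polynomial $\mathsf{write}_r(z_j(*))$ then gives $a_j(x)(r)\sqsubseteq a_j(y)(r)$
for all $j$ and $r$. So $T$ is $\Gamma$-determinate. The same argument with
equalities shows that it is determinate.
\end{proof}

\begin{proposition}\label{prop:fail}
Bisimilarity is not fully abstract in either of the following cases.
\begin{enumerate}
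\item $\Sigma$ contains a binary operation $\vee$ that is associative, commutative
  and idempotent up to $\approx$, and $1\not\approx\bot$ in $T\one$.
\item $TX$ is the set of subdistributions on $X+\mathit{Exc}$, the observation
  order is $\sqsubseteq$, and $\Sigma$ contains $\oplus$ and an operation
  $\raisee$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we give an effective problem on $X=\{0,1,2\}$ that is not
determinate.

For the first, let $a(0)=(\bot,\bot)$, $a(1)=(1,\bot)$ and $a(2)=(1,1)$. Let
$u=\eta0\vee\eta1\vee\eta2$ and $v=\eta0\vee\eta2$. The elements $p_i=p[a(i)]$
satisfy $p_0\ole p_1\ole p_2$, so
\[
p_0\vee p_2\approx p_0\vee p_0\vee p_2\ole p_0\vee p_1\vee p_2
\ole p_0\vee p_2\vee p_2\approx p_0\vee p_2 .
\]
Thus the moments agree. The map $q_a$ is bijective, so determinacy would give
$u\approx v$. Binding both sides with $(\bot,1,\bot)$ and with $(1,\bot,1)$ would
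then give $\bot\approx\bot\vee1\approx1$.

For the second, use one unknown, with $a(0)=\raisee$, $a(1)=\bot$ and
$a(2)=\raisee\oplus\bot$. If $b$ never returns, then $z(t)[b]=b$. So $p[b]$ is an
affine function of such $b$, and $\eta0\oplus\eta1$ and $\eta2$ have the same
moments.
\end{proof}

The first case covers may, must and convex nondeterminism, combined with any other
effects. The second is the example of Section~\ref{sec:informal}.

\section{Linear Effects and Simple Algebras}

\subsection{States and Logs}

Let $E\ne0$ be a finite-dimensional Euclidean space. Fix a closed convex cone
$E_+$ that spans $E$, and a linear functional $m$, the \emph{mass}, that is
strictly positive on $E_+\setminus\{0\}$. A classical store with a finite set $S$
of states is described by $E=\R^S$, the nonnegative vectors and the sum of the
coordinates. A quantum register is described by the Hermitian matrices, the
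positive semidefinite ones and the trace. Operators act on the right, carry the
operator norm, and are called \emph{positive} if they preserve $E_+$.

Let $\LL=\Delta_1^*\times\dots\times\Delta_r^*$, where $r\ge0$ and the $\Delta_i$
are finite nonempty alphabets. An element of $\LL$ is a tuple of logs, and a log
over one letter is a cost counter. For a unital subalgebra $B\subseteq\End(E)$,
let $\ell^1(\LL;B)$ be the Banach algebra of absolutely summable functions
$\LL\to B$ under convolution. Let $B[\LL]$ be its subalgebra of finitely supported
functions.

Define $TX$ to be the set of families $(u_x(w))_{x\in X,\,w\in\LL}$ of positive
operators such that
\[
\sum_{x,w}m(e\,u_x(w))\le m(e)\qquad\text{for all }e\in E_+ .
\]
If $e_0$ is interior to $E_+$, then $m(e_0b)>0$ for every nonzero positive
operator $b$. By compactness there is $\kappa$ with $\|b\|\le\kappa\,m(e_0b)$ for
all positive $b$. So $\sum_x\|u_x\|_1$ is bounded uniformly in $u$. The unit
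$\eta(x)$ has the single nonzero component $1$ at $x$, and
$(u\bind f)_y=\sum_xu_x\,f(x)_y$. We order $TX$ coefficientwise by the cone of
positive operators. Chains converge coefficientwise, and bind is strict and
continuous by monotone convergence. We take $\ole$ to be $\sqsubseteq$. Thus we
observe the final state and the logs of terminating runs.

We say that $\Sigma$ \emph{has state algebra} $B$ if the components of its generic
effects generate $B[\LL]$ as a unital real algebra. When $r=0$, every signature
has a state algebra. In general, this holds whenever $\Sigma$ consists of
operations that leave the logs alone, whose components generate $B$, together with
a print operation for each letter. Two print operations may be replaced by an
input operation with generic effect $(\frac12\ell_0,\frac12\ell_1)$, which logs
the letter it reads; the factor $\frac12$ is only a normalisation. The
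probabilistic choice $\oplus_p$ has generic effect $(p,1-p)$ and does not change
$B$.

Fix a signature with state algebra $B$. Let $P_0\subseteq T\one$ be the set of
values of polynomials without unknowns. It contains $0$, $1$ and the components of
the generic effects, and it is closed under products. Hence it spans $B[\LL]$.
Since $B$ is closed, all generated elements have their coefficients in $B$.

We use three standard facts about finite-dimensional real algebras~\cite{Pie}. If
$B$ is not simple, there are nonzero $c,d\in B$ with $cBd=0$. If $B$ is simple,
its centre is $\R$ or $\mathbb C$. If $C$ is \emph{central simple}, that is,
simple with centre $\R$, then so is every matrix algebra over $C$, and every
linear map $C\to C$ has the form $y\mapsto\sum_kb_k\,y\,b_k'$ with $b_k,b'_k\in C$.

\subsection{Solving the Moment Problem}

\begin{lemma}\label{lem:central}
If the state algebra $B$ is simple, then it is central simple.
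\end{lemma}

\begin{proof}
The image of $P_0$ under the map $c\mapsto\sum_wc(w)$ consists of positive
operators and spans $B$. So the cone of positive elements of $B$ has an interior
point $b$ in $B$. Suppose that a central element $\iota$ satisfies $\iota^2=-1$.
It makes $E$ a complex vector space on which $b$ is complex linear. The complex
eigenvalues of $b+\varepsilon\iota$ are those of $b$, shifted by $\varepsilon i$.
For all small $\varepsilon>0$, the operator $b+\varepsilon\iota$ is therefore
positive and has no real eigenvalue. This contradicts the Perron--Frobenius
theorem for cones~\cite{Bir}, by which an operator that preserves a closed,
pointed, spanning cone has its spectral radius as an eigenvalue.
\end{proof}

The next lemma is the usual argument for bounded real moments.

\begin{lemma}\label{lem:real}
Let $(c_x)_{x\in X}$ be an absolutely summable family in a finite-dimensional
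space. Let $G$ be a unital algebra of bounded real functions on $X$ such that
$\sum_xg(x)c_x=0$ for all $g\in G$. For $x_0\in X$, let $Z$ be the set of points
at which every $g\in G$ takes the value $g(x_0)$. Then $\sum_{x\in Z}c_x=0$.
\end{lemma}

\begin{proof}
Let $Y\subseteq X\setminus Z$ be finite. For each $y\in Y$ choose $h_y\in G$ with
$h_y(x_0)=0\ne h_y(y)$ and $|h_y|\le1$. The functions $\prod_{y\in Y}(1-h_y^2)^n$
belong to $G$, take values in $[0,1]$, equal $1$ on $Z$, and tend to $0$ on $Y$.
Hence $\|\sum_{x\in Z}c_x\|\le\sum_{x\notin Y\cup Z}\|c_x\|$. The right-hand side
can be made arbitrarily small.
\end{proof}

We deal with logs by evaluating their letters at generic matrices.

\begin{lemma}\label{lem:rep}
Let $B$ be central simple and let $c\in\ell^1(\LL;B)$ be nonzero. There is
$\delta>0$ with the following property. For every finite set $F$ of nonzero
elements of $\ell^1(\LL;B)$, there are a finite-dimensional central simple normed
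algebra $C$ and a unital homomorphism $\rho:\ell^1(\LL;B)\to C$ of norm at most $1$
such that $\rho(B[\LL])=C$, $\|\rho(c)\|>\delta$, and $\rho(d)\ne0$ for all
$d\in F$.
\end{lemma}

\begin{proof}
For $r=0$ take the identity. Otherwise, given $n\ge1$, put $n_i=n$ if
$|\Delta_i|\ge2$ and $n_i=1$ if $|\Delta_i|=1$. Let $\Xi_n$ be the convex open set
of assignments $\xi$ of a real $n_i\times n_i$ matrix of norm less than $1$ to
each letter of each $\Delta_i$. Extend $\xi$ multiplicatively to words, put
$\xi(w_1,\dots,w_r)=\xi(w_1)\otimes\dots\otimes\xi(w_r)$, and define
\[
\rho_\xi(d)=\sum_wd(w)\otimes\xi(w)\ \in\
C_n=B\otimes M_{n_1}(\R)\otimes\dots\otimes M_{n_r}(\R).
\]
The algebra $C_n$ is central simple. With the operator norm on $C_n$, the map
$\rho_\xi$ is a unital homomorphism of norm at most $1$. The series also converges
uniformly for complex matrices of norm less than $1$, so $\rho_\xi(d)$ is real
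analytic in $\xi$.

Let $d\ne0$. We claim that, for all large $n$, the function
$\xi\mapsto\rho_\xi(d)$ is not identically zero on $\Xi_n$. Choose $w$ with
$d(w)\ne0$, and let $l_1,\dots,l_r$ be the lengths of its components. Let
$0<t_i<1$. If $|\Delta_i|=1$, send its letter to the scalar $t_i$. Otherwise,
index some of the basis vectors of $\R^n$ by the words over $\Delta_i$ of length
at most $l_i$. Let a letter $\ell$ map the vector of a word $s$ of length less
than $l_i$ to $t_i$ times the vector of $s\ell$, and map the other basis vectors
to $0$. Then $\rho_\xi(d)$ is a power series in $t_1,\dots,t_r$. Its coefficient
at $t_1^{l_1}\cdots t_r^{l_r}$ is nonzero, because the matrices of the tuples of
words of lengths $l_1,\dots,l_r$ are linearly independent. This proves the claim.

In particular, we can choose $\xi_0$ and $\delta$ with
$\|\rho_{\xi_0}(c)\|>\delta>0$. Padding the matrices of $\xi_0$ with zeros gives,
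for every larger $n$, an assignment $\xi$ for which $\rho_{\xi_0}(c)$ is a
diagonal block of $\rho_\xi(c)$. So $\|\rho_\xi(c)\|>\delta$ holds on a nonempty
open subset of $\Xi_n$ for all large $n$.

Given $F$, take $n$ large. By analyticity, each condition $\rho_\xi(d)\ne0$ with
$d\in F$ holds on a dense open subset of $\Xi_n$. So does the condition
$\rho_\xi(B[\LL])=C_n$. Indeed, the pairs of matrices that generate $M_n(\R)$ form
a Zariski open set, which contains the pair made of a diagonal matrix with
distinct entries and the all-ones matrix. Any $\xi$ in the intersection of these
open sets has the required properties.
\end{proof}

\begin{theorem}\label{thm:linear}
Let $\Sigma$ have state algebra $B$. If $B$ is simple, then bisimilarity,
contextual equivalence and testing equivalence coincide. If $\Sigma$ contains
$\oplus_p$ for all $p\in[0,1]$, then bisimilarity is fully abstract if and only if
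$B$ is simple.
\end{theorem}

\begin{proof}
Suppose that $B$ is simple, hence central simple by Lemma~\ref{lem:central}. By
Theorem~\ref{thm:main} it suffices to show that $T$ is determinate. Let $(u,v,a)$
be a problem in which the moments of $u$ and $v$ agree. Passing to the quotient by
$q_a$, we may assume that $x\mapsto a(x)$ is injective. Put $c_x=u_x-v_x$. We must
show that every $c_x$ vanishes.

Let $\mathcal F$ be the real span of the functions $x\mapsto p[a(x)]$. By grafting,
it is an algebra of bounded functions $X\to\ell^1(\LL;B)$. It contains every $a_j$
and every constant in $B[\LL]$. By hypothesis,
\[
\sum_xc_x\,f(x)=0\qquad\text{for all }f\in\mathcal F .
\]
Assume that $c_{x_0}\ne0$, and let $\delta$ be given by Lemma~\ref{lem:rep} for
this element. Choose a finite set $Y\ni x_0$ with
$\sum_{x\notin Y}\|c_x\|_1<\delta$. For each $y\in Y\setminus\{x_0\}$ choose $j$
with $a_j(y)-a_j(x_0)\ne0$. Let $F$ be the set of these differences, and let
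$\rho:\ell^1(\LL;B)\to C$ be the corresponding homomorphism.

For a linear functional $\varphi$ on $C$, the map $y\mapsto\varphi(y)1$ has the
form $y\mapsto\sum_kb_kyb_k'$, and the $b_k$ and $b'_k$ lift to $B[\LL]$. So
$x\mapsto\varphi(\rho(a_j(x)))1$ equals $\rho\circ f$ for some $f\in\mathcal F$.
Let $G$ be the unital algebra generated by all the real functions
$\varphi\circ\rho\circ a_j$. It follows that $\sum_xg(x)\rho(c_x)=0$ for all
$g\in G$. The set $Z$ of Lemma~\ref{lem:real} meets $Y$ only in $x_0$, by the
choice of $F$. That lemma now yields the contradiction
\[
\delta<\|\rho(c_{x_0})\|\le\sum_{x\notin Y}\|c_x\|_1<\delta .
\]

Conversely, suppose that $B$ is not simple and that all the $\oplus_p$ are
present. Choose nonzero $c,d\in B$ with $cBd=0$, so that also $c\,B[\LL]\,d=0$.
The set $P_0$ is convex, contains $0$ and spans $B[\LL]$. After rescaling, we can
therefore write $c=c^+-c^-$ and $d=d^+-d^-$ with $c^\pm,d^\pm\in P_0$. Consider the
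problem on $X=\{0,1\}$ with one unknown and
\[
a(0)=d^+,\qquad a(1)=d^-,\qquad
u=(\tfrac12c^+,\tfrac12c^-),\qquad v=(\tfrac12c^-,\tfrac12c^+).
\]
All its data are values of trees, so it is effective. By induction on $p$, the
difference $p[d^+]-p[d^-]$ lies in the two-sided ideal of $B[\LL]$ generated by
$d$. Hence
\[
\langle u,p\rangle-\langle v,p\rangle=\tfrac12\,c\,(p[d^+]-p[d^-])=0 .
\]
But $a(0)\ne a(1)$ and $u\ne v$, so the problem is not determinate. By
Theorem~\ref{thm:main}, bisimilarity is not fully abstract.
\end{proof}

The criterion is decidable when, besides the $\oplus_p$, there are finitely many
operations and they have rational coefficients. Indeed, by
Lemma~\ref{lem:central}, $B$ is simple if and only if the maps $y\mapsto byb'$ span
$\End(B)$, and this is a rank computation.

\begin{example}
In each of the following calculi we include all the $\oplus_p$, and we allow any
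number of logs.
\begin{itemize}
\item With no state, $B=\R$. So bisimilarity is fully abstract for probabilistic
  choice with input, output and cost.
\item For a finite store with a $\mathsf{read}$ operation, $B$ contains the
  diagonal matrix units $e_{ss}$. It is therefore spanned by the $e_{st}$ such that
  $t$ is reachable from $s$. Full abstraction holds exactly when all states are
  mutually reachable. So it holds for global store, and it fails for a read-only
  bit and for a flag that can be set but never cleared.
\item For a register of qubits with Clifford gates and measurement in the
  computational basis, $B$ contains the maps
  $\varrho\mapsto\langle\psi|\varrho|\psi\rangle\,|\phi\rangle\langle\phi|$ for
  all stabiliser states $\psi$ and $\phi$. The projectors onto these states span
  the Hermitian matrices, so $B=\End(E)$. Full abstraction holds, whatever further
  gates and measurements are added.
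\item For a register with unitary gates only, $B$ preserves the line spanned by
  the identity matrix, and so it maps onto $\R$. Full abstraction fails as soon as
  one gate acts nontrivially.
\end{itemize}
\end{example}

\subsection{Unbounded Stores}

The reachability criterion extends to infinitely many states. Let $S$ be any set,
and let $TX$ consist of the maps from $S$ to subdistributions on $X\times S$,
ordered and observed pointwise. We view each $u_x$ as an $S\times S$ matrix. Say
that $t$ is \emph{reachable} from $s$ if some product of components of generic
effects has a positive $(s,t)$ entry.

\begin{proposition}
Suppose that $\Sigma$ contains $\oplus$ and that every $e_{ss}$ is the value of a
polynomial without unknowns, as is the case for counters with increment, decrement
and zero test. Then bisimilarity is fully abstract if and only if all states are
mutually reachable.
\end{proposition}

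\begin{proof}
If all states are mutually reachable, then a positive multiple of each $e_{st}$ is
the value of a polynomial without unknowns. Consider a problem with equal moments,
and fix $s,t\in S$. Let $G$ be the unital algebra generated by the entries
$x\mapsto a_j(x)[r,r']$. Since $e_{tr}\,a_j(x)\,e_{r't}=a_j(x)[r,r']\,e_{tt}$, the
function $x\mapsto g(x)e_{tt}$ is a linear combination of polynomial functions for
every $g\in G$. The $(s,t)$ entries of the moments therefore give
$\sum_xg(x)(u_x[s,t]-v_x[s,t])=0$. By Lemma~\ref{lem:real}, $Tq_a(u)=Tq_a(v)$. So
$T$ is determinate.

If $s$ is not reachable from $t$, then $e_{tt}\,b\,e_{ss}=0$ for every $b$ in the
algebra generated by the components of the generic effects. The indeterminate
problem in the proof of Theorem~\ref{thm:linear} then applies, with $c^+=e_{tt}$,
$d^+=e_{ss}$ and $c^-=d^-=0$.
\end{proof}

\section{Related Work}

The calculus, the relators and the two questions addressed here come
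from~\cite{DGL}. Simpson and Voorneveld~\cite{SV} characterise effectful
bisimilarity by a modal logic, and Voorneveld~\cite{Voo} treats combinations of
effects by a quantitative one. Urbat~\cite{Urb} proves a congruence theorem for
behavioural conformances in a fibrational setting. These works give soundness, but
no criterion for completeness.

The closest full abstraction theorem is that of Crubill\'e and Dal
Lago~\cite{CD}, for a typed call-by-value calculus with probabilistic choice. It
rests on the testing characterisation of probabilistic bisimilarity by van
Breugel, Mislove, Ouaknine and Worrell~\cite{BMOW}. Our tests generalise theirs,
and the strategy of compiling tests into contexts is taken from~\cite{CD}. The
case $B=\R$, $r=0$ of Theorem~\ref{thm:linear} is their result, for the present
calculus. Barthe et al.~\cite{BCDG} extend it to sampling from continuous
distributions, which lies outside our setting. Matache and Staton~\cite{MS} obtain
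full abstraction for generic effects in continuation-passing style, where
computations do not return values. The failure for nondeterminism goes back to
Ong~\cite{Ong} and Lassen~\cite{Las}. Dal Lago and Rioli~\cite{DR} study
applicative bisimulation for linear calculi with quantum data, whereas our
register is global and our functions can be copied.

The idea that repeated calls to a thunk determine its distribution is axiomatised
by Moss and Perrone~\cite{MP} in their notion of an observational monad, which
they use to study deterministic morphisms and de Finetti's theorem. Determinacy is
a relative of that notion for possibly noncommutative monads, in which only
$T\one$ is observed.

Finally, the tools behind Theorem~\ref{thm:sound} are classical.
Lemma~\ref{lem:ctx} is a CIU theorem in the style of Mason and Talcott~\cite{MT};
Johann, Simpson and Voigtl\"ander~\cite{JSV} proved one for algebraic effects in a
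typed language, under conditions analogous to (O1) and (O2). The projections
$\pi_k$ are a one-sided form of the syntactic projections of~\cite{MST,BH}.

\section{Conclusion}

For algebraic effects over a finite signature, full abstraction of applicative
bisimilarity is equivalent to a first-order property of the monad, namely that
computable elements are determined by their moments. The same is true of
similarity. For probabilistic calculi with finite-dimensional state and logs, the
property reduces to the simplicity of a matrix algebra.

Some questions remain. For a general infinite signature, Theorem~\ref{thm:main}
places full abstraction between determinacy and effective determinacy, and we have
closed this gap only for the families treated above. Our arguments use strictness
and algebraicity, which Theorem~\ref{thm:DGL} does not require in its original
form, so exception handlers are not covered. Lastly, when $T$ has no suitable
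relator and is not determinate, we have shown that bisimilarity is sound, but we
do not know whether it is always a congruence.

\end{document}
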